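# Properness forces semistability for principal bundles and Higgs bundles on a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weißmann and Zhang asked whether the semistable locus is the unique maximal open substack of the stack of $G$-bundles on a curve that has a proper good moduli space. We answer this affirmatively over $\mathbb C$, for every connected reductive group $G$. In each degree, no other nonempty open substack has even a universally closed good moduli space. We prove the same for $G$-Higgs bundles in genus at least two, relative to the Hitchin base.

## 1. Introduction

Let $C$ be a smooth projective connected complex curve of genus $g$, and let $G$ be a connected reductive group. Semistability is a sufficient condition for obtaining a proper moduli space of $G$-bundles. Weißmann and Zhang ask whether it is necessary.

**Question** [WZ, Introduction]. Is $\mathrm{Bun}_G^{ss}\subseteq \mathrm{Bun}_G$ the unique maximal open substack that admits a proper good moduli space?

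A good moduli space need not be a scheme, so geometric invariant theory does not decide this. For torus actions, there are complete quotients that do not come from GIT [Ha, §4].

### Previous results

* An open substack of $\mathrm{Bun}_G$ whose good moduli space is a *scheme* lies in $\mathrm{Bun}_G^{ss}$ [WZ]. This was refined in [FHWZ24].
* For rank two vector bundles and $g\ge2$, a *separated* good moduli space suffices for the same conclusion. In higher rank it does not [WZ].
* The stack of coherent sheaves on a curve has a unique open substack with a universally closed moduli space [FHWZ25]. This answers the Question for $GL_n$. I know this result only through its statement in [Zh, §1], and its proof may overlap with the type $A$ case below.

To my knowledge, the Question has remained open for general $G$.

### The result

**Theorem.** *Let $d\in\pi_1(G)$.*

**(A)** *Let $g\ge 0$. If a nonempty open substack $\mathcal U\subseteq \mathrm{Bun}_G^d$ has a good moduli space that is universally closed over $\mathbb C$, then $\mathcal U=\mathrm{Bun}_G^{d,ss}$.*

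**(B)** *Let $g\ge2$. If a nonempty open substack $\mathcal U\subseteq \mathrm{Higgs}_G^d$ has a good moduli space that is universally closed over the Hitchin base, then $\mathcal U=\mathrm{Higgs}_G^{d,ss}$.*

Thus the open substacks of $\mathrm{Bun}_G$ with a proper good moduli space are exactly the finite unions of connected components of $\mathrm{Bun}_G^{ss}$.

What is new is (A) for arbitrary reductive groups, including the orthogonal, symplectic and exceptional groups in every degree, and (B) for all groups, including $GL_n$. Separatedness is not assumed. Positive characteristic is not treated.

### The method

Our proof shares a surjectivity step with Hausen's classification of complete orbit spaces of torus actions [Ha, Lemma 2.3 and Theorem 3.3]. There, completeness forces an open set to meet *every* fibre of a map to a fixed base. Its choice in each fibre is recorded by a vertex of a polyhedron.

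We use surjectivity as an obstruction. Our base is the moduli space of a Levi subgroup, and $\mathcal U$ must have a closed point over each of its points. Let $F$ be the polystable bundle at such a point. Every object over it degenerates to $F$ along a cocharacter of $\operatorname{Aut}F$, which selects a face of a weight polytope. We construct one $F$ for which every vertex of this polytope carries a section. Whatever $\mathcal U$ chooses over $F$ then has extra automorphisms. This excludes unstable objects and starts an induction on the semistable locus.

For example, let $0\to\mathcal O\to W\to\mathcal O(p)\to0$ be nonsplit. Every extension $0\to \mathcal O(p)\to E\to W\to0$ has the nilpotent endomorphism $E\to W\to\mathcal O(p)\to E$. Proposition 5.1 produces such a configuration for every group and every unstable Harder–Narasimhan type.

## 2. Notation and quoted results

Genus zero is handled at the end. Until then, $g\geq1$ in case (A) and $g\ge2$ in case (B). Fix a point $p\in C$.

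### Objects

For a linear algebraic group $H$, an *$H$-object* is an $H$-bundle $E$ in case (A). In case (B) it is an $H$-bundle together with a Higgs field $\varphi\in H^0(C,\mathfrak h_E\otimes\omega_C)$. We regard bundles as objects with $\varphi=0$. Let $\mathcal X_H$ be the stack of $H$-objects.

For an $H$-module $V$, let $V_E$ be the associated vector bundle, and put
$$\Gamma(E,V)=\{v\in H^0(C,V_E):\varphi\cdot v=0\}.$$
Then $\operatorname{Lie}\operatorname{Aut}E=\Gamma(E,\mathfrak h)$.

For reductive $H$, let $A_H$ be a point in case (A) and the Hitchin base in case (B). Let $Z(H)$ denote the identity component of the centre.

### Degrees and slopes

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with simple roots $\alpha_i$, $i\in I$. A subset $J\subseteq I$ gives a standard parabolic $P_J=L_JN_J$, and
$$\pi_1(L_J)=X_*(T)\Big/\sum_{j\in J}\mathbb Z\alpha_j^\vee .$$
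The *slope* of $\delta\in\pi_1(L_J)$ is the unique $\nu\in X_*(Z(L_J))_{\mathbb Q}$ congruent to $\delta$ modulo $\sum_{j\in J}\mathbb Q\alpha_j^\vee$. There is a unique lift $\lambda\in X_*(T)$ of $\delta$ such that
$$\nu-\lambda=\sum_{j\in J}c_j\alpha_j^\vee,\qquad 0\le c_j<1. \tag{1}$$
Put $J_0=\{j\in J:c_j\neq0\}$ and $L_0=L_{J_0}$.

**Lemma 2.1.** *Let $J'\subseteq J$. A class $\delta'\in\pi_1(L_{J'})$ lifts $\delta$ and has slope $\nu$ if and only if $J'\supseteq J_0$ and $\delta'=[\lambda]$.*

*Proof.* The "if" part follows from (1). Conversely, let $\lambda'$ represent $\delta'$. The coefficients of $\nu-\lambda'$ in the simple coroots vanish outside $J'$ and differ from the $c_j$ by integers. Hence $c_j=0$ for $j\notin J'$, and $\lambda-\lambda'\in\sum_{j\in J'}\mathbb Z\alpha_j^\vee$. ∎

### Standard facts about objects

These hold for every connected reductive group, in particular for Levi subgroups of $G$.

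**(S1) Irreducibility.** The stack $\mathcal X_G^d$ is irreducible, locally of finite type, and has affine diagonal.

For bundles see [Ho]. For Higgs bundles and semisimple $G$, the locus where $H^0(C,\mathfrak g_E)=0$ is dense [BD, §1.1.1 and Proposition 2.1.2]. Since $\mathcal X_G\to\mathcal X_{G^{ad}}$ is smooth, the locus where $H^0(C,\mathfrak g_E)=\operatorname{Lie}Z(G)$ is dense for every $G$. This locus is a vector bundle over an open substack of $\mathrm{Bun}_G^d$, hence irreducible.

**(S2) Moduli spaces and Jordan–Hölder reductions** [Ra, Fa, AHH, FHZ, Gr]. The open substack $\mathcal X_G^{d,ss}$ has a good moduli space $M_G^d$, proper over $A_G$. Objects in the same fibre of $\mathcal X_G^{d,ss}\to M_G^d$ are called *S-equivalent*.

The closed points of $\mathcal X_G^{d,ss}$ are the *polystable* objects: those induced from a stable object of the same slope for a standard Levi subgroup. Every semistable object has a reduction to a standard parabolic whose Levi part is stable and induces the polystable object in its S-equivalence class. A stable object is alone in its class and has $\operatorname{Aut}^\circ=Z(G)$.

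**(S3) Extension of structure group** [Ra, RR, AB]. Semistability and polystability are preserved along homomorphisms $G\to G'$ taking $Z(G)$ into $Z(G')$, such as surjections and irreducible representations. They are also preserved along the inclusion of a Levi subgroup when the slope is central in the larger group.

**(S4) Harder–Narasimhan reductions** [Sc, DP, GN]. An *HN type* is a pair $(P_J,\delta)$, with $\delta\in\pi_1(L_J)$, whose slope satisfies $\langle\alpha_i,\nu\rangle>0$ for all $i\notin J$. We allow $J=I$. Every object has a unique reduction whose parabolic and degree form an HN type and whose Levi part is semistable.

On an open substack of finite type of $\mathcal X_G^d$, only finitely many types occur. They can be totally ordered, with the semistable type least, so that each locus of types $\geq\tau$ is closed. Over the reduced locus of a fixed type, the reductions form an algebraic family.

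### Standard facts about good moduli spaces

Let $\mathcal U\to U$ be a good moduli space, with $\mathcal U$ of finite type and with affine diagonal.

**(M1)** The map $\mathcal U\to U$ is universally closed, and closed points of $\mathcal U$ have reductive automorphism groups. A stack affine over $\mathcal U$ has a good moduli space affine over $U$. Good moduli spaces are compatible with base change. See [Al, 4.7, 4.14, 4.16, 12.14].

**(M2)** Étale locally on $U$, the map is $[Y/H]\to Y/\!\!/H$, with $Y$ affine and $H$ reductive [AHR, Theorem 4.12]. Replacing $Y$ by $Y\times^HGL_n$, we may take $H=GL_n$.

Call an open substack $\mathcal U\subseteq\mathcal X_G^d$ **complete** if it is nonempty and has a good moduli space universally closed over $A_G$. Universally closed morphisms and good moduli space morphisms are quasi-compact, so a complete $\mathcal U$ is of finite type.

## 3. Two consequences of completeness

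The first lemma is our analogue of the surjectivity statement in [Ha, Lemma 2.3].

**Lemma 3.1.** *Let $\mathcal U$ be complete. Let $(P,\delta)$, with $P=LN$, be an HN type whose locus $\mathcal Z\subseteq\mathcal U$ is nonempty and closed. For every polystable $L$-object $F$ of degree $\delta$, there is $E\in\mathcal Z$ such that $\operatorname{Aut}E$ is reductive and the Levi part of the HN reduction of $E$ is S-equivalent to $F$.*

*Proof.* Let $\mathcal S$ be the stack of $P$-objects whose Levi part is semistable of degree $\delta$. We claim that $\mathcal S\to\mathcal X_L^{\delta,ss}$ is smooth.

In case (A), the obstructions lie in $H^2(C,\mathfrak n_E)=0$. In case (B), they lie in
$$\mathbb H^2\big(C,[\mathfrak n_E\to\mathfrak n_E\otimes\omega_C]\big)\cong\Gamma(E,\mathfrak n^*)^*.$$
The $P$-module $\mathfrak n^*$ has a filtration whose quotients are irreducible $L$-modules. By (S3), these give semistable Higgs bundles, and their slopes are negative. Such a Higgs bundle receives no nonzero map from $(\mathcal O,0)$. Hence $\Gamma(E,\mathfrak n^*)=0$, proving the claim.

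Give $\mathcal Z$ its reduced structure. By (S4), taking Levi parts defines a morphism $q:\mathcal Z\to M_L^\delta$ over $A_G$. The preimage of $\mathcal U$ in $\mathcal S$ is nonempty and open. By smoothness and (S1), the image of $q$ is dense. It is also closed, because $\mathcal Z$ is universally closed over $A_G$ and $M_L^\delta$ is separated. So $q$ is surjective.

The fibre $q^{-1}([F])$ is therefore nonempty and closed in $\mathcal U$. Take a closed point in it and apply (M1). ∎

**Lemma 3.2.** *Let $\mathcal U$ be complete, let $L$ be a Levi subgroup, and let $\delta\in\pi_1(L)$. The preimage $\mathcal U_L^\delta$ of $\mathcal U$ in $\mathcal X_L^\delta$ is empty or complete.*

*Proof.* Reductions of $E$ to $L$ are sections of the affine $C$-scheme $E/L$, and compatibility with a Higgs field is a closed condition. Hence $\mathcal X_L\to\mathcal X_G$ is affine. By (M1), $\mathcal U_L^\delta$ has a good moduli space $U_L$, affine over the good moduli space $U$ of $\mathcal U$. We show that $U_L\to U$ is finite.

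Write $\operatorname{Grad}(\mathcal U)=\operatorname{Map}(B\mathbb G_m,\mathcal U)$ for the stack of objects with a $\mathbb G_m$-action. Choose a cocharacter $\rho$ of $G$ with centralizer $L$. A $\mathbb G_m$-action on a family of $G$-bundles determines a locally constant conjugacy class of cocharacters of $G$. An action of class $\rho$ is the same as a reduction to $L$, and it preserves a Higgs field exactly when that field takes values in $\mathfrak l$. So $\mathcal U_L^\delta$ is open and closed in $\operatorname{Grad}(\mathcal U)$.

The formation of $\operatorname{Grad}$ commutes with base change on $U$. By (M2), we may therefore check finiteness on a chart $[Y/H]\to Y/\!\!/H$ with $H=GL_n$. By [HL, Theorem 1.4.8],
$$\operatorname{Grad}([Y/H])=\coprod_\sigma\,[Y^\sigma/C_H(\sigma)],$$
where $\sigma$ runs over conjugacy classes of cocharacters and $C_H(\sigma)$ is the centralizer. Our substack is quasi-compact, so it meets only finitely many terms.

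Luna's theorem [Lu] says that $Y^S/\!\!/N_H(S)\to Y/\!\!/H$ is finite for every reductive subgroup $S\subseteq H$. The centralizer of a torus has finite index in its normalizer. Thus each $Y^\sigma/\!\!/C_H(\sigma)\to Y/\!\!/H$ is finite, and so is $U_L\to U$.

It follows that $U_L$ is universally closed over $A_G$. Since $A_L\to A_G$ is separated, $U_L$ is universally closed over $A_L$. ∎

## 4. Some stable bundles

This section concerns bundles without Higgs fields. We use the Farey recursion familiar from bundles on elliptic curves.

Write fractions in lowest terms with positive denominators. Call the intervals $[m,m+1]$, $m\in\mathbb Z$, *basic*. If $[a/s,b/t]$ is basic, its *mediant* $(a+b)/(s+t)$ cuts it into two intervals, which we also call basic. Every basic interval satisfies $bs-at=1$. Every nonintegral rational number is the mediant of exactly one basic interval.

Put $W_m=\mathcal O(mp)$. If $\mu$ is the mediant of the basic interval $[a/s,b/t]$, choose a nonsplit extension
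$$0\to W_{a/s}\to W_\mu\to W_{b/t}\to0. \tag{2}$$
One exists because $\chi(W_{b/t}^*\otimes W_{a/s})=-1+st(1-g)<0$. The bundle $W_{e/r}$ has rank $r$ and degree $e$.

**Lemma 4.1.**

1. *$W_\mu$ is stable.*
2. *$W_\mu$ has a full flag whose step of rank $i$ has degree $\lfloor i\mu\rfloor$, and whose successive quotients have the form $\mathcal O(mp)$.*
3. *If $[x,y]$ is basic, there is an injection $W_x\to W_\mu$ for $\mu\in[x,y)$, and a surjection $W_\mu\to W_y$ for $\mu\in(x,y]$.*
4. *$\operatorname{Hom}(W_\mu,W_{\mu'})\ne0$ whenever $\mu\le\mu'$.*

*Proof.* We prove the first two assertions by induction along (2). Put $r=s+t$ and $e=a+b$.

(1) Let $f(M)=r\deg M-e\operatorname{rk}M$, so that $f(W_{a/s})=-1$ and $f(W_{b/t})=1$. By stability and integrality, $f\le-1$ on nonzero subsheaves of $W_{a/s}$, and $f\le0$ on proper subsheaves of $W_{b/t}$. A subsheaf of $W_\mu$ with $f>0$ would therefore map isomorphically onto $W_{b/t}$ and split (2). So $W_\mu$ is semistable. It is stable because $\gcd(r,e)=1$.

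(2) Concatenate the flags of $W_{a/s}$ and $W_{b/t}$. For the steps $M$ of the resulting flag, the number $\mu\operatorname{rk}M-\deg M$ equals
$$\Big\{\frac{ia}s\Big\}+\frac{i}{rs}\quad(0\le i\le s)\qquad\text{or}\qquad\Big\{\frac{ib}t\Big\}+\frac{t-i}{rt}\quad(0\le i\le t).$$
Here braces denote fractional parts. These numbers lie in $[0,1)$, since $r>s$ and $r>t$.

(3) Induct on the number of subdivisions needed to reach $\mu$, the case $\mu=x$ being trivial. Let $z$ be the mediant of $[x,y]$. If $\mu<z$, use the interval $[x,z]$. If $\mu\ge z$, compose $W_x\hookrightarrow W_z\hookrightarrow W_\mu$. The argument for surjections is symmetric.

(4) If $[\mu,\mu']$ contains an integer, use
$$W_\mu\twoheadrightarrow\mathcal O(\lceil\mu\rceil p)\hookrightarrow\mathcal O(\lfloor\mu'\rfloor p)\hookrightarrow W_{\mu'}.$$
Otherwise, keep subdividing the basic interval containing $\mu$ and $\mu'$ until its mediant $z$ lies in $[\mu,\mu']$. Then use $W_\mu\twoheadrightarrow W_z\hookrightarrow W_{\mu'}$. ∎

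Symplectic groups require a variant.

**Lemma 4.2.** *Let $\varepsilon\in\{0,1\}$, and let $\mu\geq\varepsilon/2$ be rational. There are a stable bundle $W$ of slope $\mu$, with coprime rank and degree, and a line bundle $S$ of degree $\varepsilon$, such that*
$$H^0(C,\operatorname{Sym}^2W\otimes S^{-1})\neq0.$$
*If $\varepsilon=1$ and $\mu=1/2$, we can also arrange that $W^*\otimes S\cong W$.*

*Proof.* If $\mu\ge\varepsilon$, then $W_\mu$ contains $\mathcal O(\varepsilon p)$. Take $W=W_\mu$ and $S=\mathcal O(\varepsilon p)$.

Otherwise $\varepsilon=1$ and $1/2\le\mu<1$. Let $\pi:C'\to C$ be a connected étale double cover with involution $\iota$. Let $\xi$ be a line bundle of degree one on $C'$, and put $W'=\pi_*\xi$. It has rank two and degree one. Since $\pi^*W'=\xi\oplus\iota^*\xi$ is semistable, $W'$ is semistable, hence stable.

The subbundle $\xi\otimes\iota^*\xi\subset\pi^*\operatorname{Sym}^2W'$ descends to a line subbundle $S\subset\operatorname{Sym}^2W'$ of degree one. This symmetric tensor is everywhere nondegenerate, so $W'^*\otimes S\cong W'$.

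Now run the recursion (2) on $[1/2,1]$ with $W'$ in place of $W_{1/2}$. The proofs of Lemma 4.1(1) and (3) apply unchanged. They give a stable bundle $W\supseteq W'$ of slope $\mu$, with coprime rank and degree. ∎

The type $A$ structure of $L_0$ in the next lemma is known from the theory of bundles on elliptic curves; see [Fr].

**Lemma 4.3.** *In the notation of (1), there is a stable $L_0$-bundle $F_0$ with a reduction to $B_0=B\cap L_0$ whose associated $T$-bundle is $\lambda_*\mathcal O(p)$. In particular, $F_0$ induces a polystable $L_J$-bundle of degree $\delta$.*

*Proof.* Let $\varpi_j$, $j\in J_0$, be the fundamental weights of the root system of $L_0$, taken in the rational span of its roots. By (1),
$$-\langle\varpi_j,\lambda\rangle=c_j\notin\mathbb Z .$$
So no $\varpi_j$ is a root. In every irreducible root system not of type $A$, the highest root or the highest short root is a fundamental weight. Hence $L_0^{ad}$ is a product of groups $PGL_r$.

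In one such factor, represent $\lambda$ by $(\lambda_1,\dots,\lambda_r)\in\mathbb Z^r$, and put $e=\sum\lambda_i$. Then
$$c_i=ie/r-(\lambda_1+\dots+\lambda_i)\in(0,1)\qquad(0<i<r).$$
Thus $\gcd(e,r)=1$ and $\lambda_1+\dots+\lambda_i=\lfloor ie/r\rfloor$. By Lemma 4.1, the stable bundle $W_{e/r}$ has a flag with successive quotients $\mathcal O(\lambda_ip)$.

Let $\bar T\subset\bar B_0$ be the images of $T\subset B_0$ in $L_0^{ad}$. The flags give a $\bar B_0$-bundle whose $\bar T$-bundle is induced by $\lambda_*\mathcal O(p)$. Since $B_0=T\times_{\bar T}\bar B_0$, we obtain the required $B_0$-bundle. The induced $L_0$-bundle is stable, because stability depends only on the associated $L_0^{ad}$-bundle. ∎

**Lemma 4.4.** *Suppose that an $L$-bundle $F$ is induced from a stable bundle $F'$ for a Levi subgroup $L'\subseteq L$. Then every cocharacter of $\operatorname{Aut}F$ is conjugate into $Z(L')$.*

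*Proof.* The centralizer of the torus $Z(L')$ in $\operatorname{Aut}F$ has Lie algebra $H^0(C,\mathfrak l'_{F'})=\operatorname{Lie}Z(L')$. So $Z(L')$ is a maximal torus. ∎

## 5. A fibre in which every vertex carries a section

Let $F$ be an $L$-bundle and $V$ an $L$-module. A cocharacter $\rho$ of $\operatorname{Aut}F$ splits $V_F$ into weight summands. Call the summand of largest weight the *top summand*.

We say that $F$ is **$V$-effective** if the top summand has a nonzero section for every $\rho$. Equivalently, decompose $V_F$ under a maximal torus of $\operatorname{Aut}F$. The summand at every vertex of the weight polytope must then have a nonzero section.

Let $(P,\delta)$ be an HN type, with $P=P_J=LN$. Define $\nu$, $\lambda$ and $J_0$ by (1), and **assume $J_0\ne I$**. This is automatic if $P\neq G$. Choose a connected component $I_1$ of the Dynkin diagram as follows:

* if $J\ne I$, require $I_1\not\subseteq J$;
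* if $J=I$, require $I_1\not\subseteq J_0$.

Let $\mathfrak g_1\subseteq\mathfrak g$ be the corresponding simple ideal, with highest root $\theta$. Put
$$V=\mathfrak g_1^{\,N}.$$
This is a $P$-submodule of $\mathfrak g$. As an $L$-module it is irreducible, with highest weight $\theta$. Every weight $\beta$ of $V$ therefore satisfies
$$\langle\beta,\nu\rangle=\langle\theta,\nu\rangle\ge0. \tag{3}$$
If $P\ne G$, then $\theta$ is a root of $N$, so $V\subseteq\mathfrak n$. If $P=G$, then $V=\mathfrak g_1$.

**Proposition 5.1.** *There is a polystable, $V$-effective $L$-bundle of degree $\delta$.*

*Proof.* This proof concerns only bundles and their moduli spaces.

**Reduction to a simple group.** Let $G_1$ be the adjoint group of $\mathfrak g_1$, and let $(L_1,\delta_1)$ be the image of $(L,\delta)$. The map $\mathrm{Bun}_L\to\mathrm{Bun}_{L_1}$ is smooth, and semistable $L$-bundles of degree $\delta$ exist by Lemma 4.3. Hence $M_L^\delta\to M_{L_1}^{\delta_1}$ is dominant. It is proper, so it is surjective.

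By (S2) and (S3), every polystable $L_1$-bundle $F_1$ of degree $\delta_1$ is thus induced by a polystable $L$-bundle $F$ of degree $\delta$. The group $\operatorname{Aut}F$ acts on $V_F=V_{F_1}$ through $\operatorname{Aut}F_1$. So $F$ is $V$-effective if $F_1$ is, and we may assume $G=G_1$.

In types $A$ and $C$ we may work instead with $GL_n$ or $GSp_{2n}$. These are central extensions of $G_1$ by $\mathbb G_m$, so degrees lift. The induced maps of automorphism groups of bundles are surjective on Lie algebras, so cocharacters lift after passing to a positive multiple.

**Case 1: types $B_n$ $(n\ge3)$, $D_n$ $(n\geq4)$, $E_6,E_7,E_8,F_4,G_2$.** In these types the highest root is a fundamental weight.

Let $F$ be the $L$-bundle induced by the bundle $F_0$ of Lemma 4.3. By Lemma 4.4, it suffices to consider $\rho\in X_*(Z(L_0))$. Choose $\rho'\in X_*(Z(L_0))_{\mathbb Q}$ close to $\rho$ such that the roots of $L$ vanishing on $\rho'$ are exactly those of $L_0$. The following roots form a positive system for $G$:

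* the roots of $N$;
* the roots of $L$ that are positive on $\rho'$;
* the roots of $B_0$.

In this system the $\alpha_j$, $j\in J_0$, are still simple, and $\rho$ is dominant for $L$.

Let $\beta$ be the highest root of this system. The line $\mathfrak g_\beta$ is fixed by $N$, so it lies in $V$. It is the highest weight line of $V$ for the new Borel subgroup of $L$. Hence it lies in the top $\rho$-weight space of $V$, and it is stable under $B_0$.

The $B_0$-reduction of $F_0$ therefore gives a line subbundle $\mathcal O(\langle\beta,\lambda\rangle p)$ of the top summand. Since $\beta$ is a fundamental weight of the new system, at most one of the numbers $\langle\beta,\alpha_j^\vee\rangle$, $j\in J_0$, is nonzero, and that one equals $1$. By (1) and (3),
$$\langle\beta,\lambda\rangle=\langle\beta,\nu\rangle-\sum_{j\in J_0}c_j\langle\beta,\alpha_j^\vee\rangle>-1 .$$
This integer is thus nonnegative, and the line subbundle has a nonzero section.

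**Case 2: $G=GL_n$.** Here $L=\prod_{i=1}^kGL_{n_i}$, with slopes $\mu_1>\dots>\mu_k$. Take $F=(F_1,\dots,F_k)$, where $F_i=W_{\mu_i}^{\oplus m_i}$ has rank $n_i$. Then $\operatorname{Aut}F=\prod GL_{m_i}$.

If $k\ge2$, then $V_F=\mathcal Hom(F_k,F_1)$. Every weight summand is a sum of copies of $\mathcal Hom(W_{\mu_k},W_{\mu_1})$, which has a nonzero section by Lemma 4.1(4).

If $k=1$, the assumption $J_0\ne I$ means that $m_1\ge2$. The bundle $V_F$ consists of the traceless endomorphisms of $F_1$. For noncentral $\rho$, the top summand is a sum of copies of $\mathcal End(W_{\mu_1})$, which has the identity section. For central $\rho$, it is $V_F$, whose space of sections is $\mathfrak{sl}_{m_1}\neq0$.

**Case 3: $G=GSp_{2n}$, $n\ge2$.** A $G$-bundle is a vector bundle of rank $2n$ with a symplectic form valued in a line bundle $S$. We choose the lift of the degree so that $\varepsilon=\deg S\in\{0,1\}$.

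*Suppose $P\neq G$.* Then
$$L=GL_{n_1}\times\dots\times GL_{n_k}\times GSp_{2m},\qquad k\ge1,$$
where $GSp_0=\mathbb G_m$. If $F_1$ is the first component of an $L$-bundle $F$, then $V_F=\operatorname{Sym}^2F_1\otimes S^{-1}$. The slope $\mu_1$ of $F_1$ satisfies $2\mu_1>\varepsilon$.

Take $(W,S)$ from Lemma 4.2 for $\mu=\mu_1$, and let $F_1$ be a sum of copies of $W$. Choose polystable bundles of the required degrees for the other factors, using Lemma 4.3. Since $\operatorname{Pic}^0(C)$ is divisible, a twist makes the similitude bundle of the last factor equal to $S$.

Every weight summand of $V_F$ is a sum of copies of $\operatorname{Sym}^2W\otimes S^{-1}$ and $W\otimes W\otimes S^{-1}$. Both have nonzero sections.

*Suppose $P=G$.* If $\varepsilon=0$, the trivial bundle is $V$-effective.

If $\varepsilon=1$, take $(W,S)$ from Lemma 4.2 for $\mu=1/2$, so that $W^*\otimes S\cong W$. Write $n=2a+b$ with $a\ge1$ and $b\in\{0,1\}$. Let $W''$ be a stable bundle of rank two and determinant $S$, obtained by twisting $W_{1/2}$. Let $F$ be the symplectic bundle
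$$\mathcal W=\big(W\oplus(W^*\otimes S)\big)^{\oplus a}\oplus (W'')^{\oplus b}.$$
It is induced from a stable bundle for the Levi subgroup $L'=GL_2^a\times GSp_{2b}$. All summands have slope $1/2$, so $F$ is polystable. We have $V_F=\operatorname{Sym}^2\mathcal W\otimes S^{-1}$.

By Lemma 4.4, we may take $\rho\in X_*(Z(L'))$. Let $s$ be its weight on $S$. Its weights on the $i$-th pair of summands have the form $w_i$ and $s-w_i$. If $b=1$, its weight on $W''$ is $s/2$. So the largest weight on $\mathcal W$ is attained on a summand isomorphic to $W$. The top summand of $V_F$ therefore contains $\operatorname{Sym}^2W\otimes S^{-1}$, and has a nonzero section.

Since $B_2=C_2$ and $D_3=A_3$, these cases cover all simple types. ∎

**Corollary 5.2.** *Let $F$ be as in Proposition 5.1, with zero Higgs field in case (B). If the Levi part of a $P$-object $E$ is S-equivalent to $F$, then $\Gamma(E,V)\neq0$.*

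*Proof.* Let $E_L$ be the Levi part. Since $N$ acts trivially on $V$, we have $\Gamma(E,V)=\Gamma(E_L,V)$.

By (S2), $E_L$ has a reduction to a parabolic $Q\subseteq L$ whose Levi part $F'$ induces $F$. In particular, $F'$ has zero Higgs field. Choose a cocharacter $\rho$, central in the Levi subgroup of $Q$, such that $\operatorname{Lie}Q$ is the sum of the nonnegative $\rho$-weight spaces of $\mathfrak l$. It acts on $F'$ and so defines a cocharacter of $\operatorname{Aut}F$.

The top $\rho$-weight space $V^{top}\subseteq V$ is a $Q$-submodule on which the unipotent radical of $Q$ acts trivially. It gives a subbundle of $V_{E_L}$ that is isomorphic to $(V^{top})_{F'}$ and is killed by the Higgs field. The bundle $(V^{top})_{F'}$ is the top summand of $V_F$, so it has a nonzero section. ∎

## 6. Proof of the Theorem

Let $\mathcal U\subseteq\mathcal X_G^d$ be complete.

### Step 1: every object of $\mathcal U$ is semistable

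Suppose not. By (S4), there is an HN type $(P,\delta)$ with $P\neq G$ whose locus in $\mathcal U$ is nonempty and closed. Choose $V\subseteq\mathfrak n$ and $F$ as in Section 5.

Lemma 3.1 gives $E\in\mathcal U$ with reductive automorphism group whose HN reduction $E_P$ has Levi part $E_L$ S-equivalent to $F$. By uniqueness of the HN reduction, $\operatorname{Aut}E=\operatorname{Aut}E_P$. The kernel of
$$\operatorname{Aut}E_P\longrightarrow\operatorname{Aut}E_L$$
is a normal unipotent subgroup with Lie algebra $\Gamma(E_P,\mathfrak n)$. This contains $\Gamma(E_P,V)$, which is nonzero by Corollary 5.2. That contradicts reductivity.

### Step 2: every semistable object lies in $\mathcal U$

We induct on $\dim G$. Since $\mathcal U$ is open, it suffices to show that it contains all closed points of $\mathcal X_G^{d,ss}$, that is, all polystable objects.

By Step 1, Lemma 3.1 applies to the type $(G,d)$ with $\mathcal Z=\mathcal U$. So $\mathcal U$ meets every S-equivalence class. In particular, it contains every stable object.

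Define $\nu$, $\lambda$ and $J_0$ by (1) for $(G,d)$. If $J_0=I$, then Lemma 2.1 shows that every polystable object is stable, and we are done. This includes the case where $G$ is a torus.

Suppose $J_0\ne I$. Apply Proposition 5.1 with $P=G$, followed by Lemma 3.1 and Corollary 5.2. We obtain $E\in\mathcal U$ such that $\operatorname{Aut}E$ is reductive and $\Gamma(E,\mathfrak g_1)\ne0$. In particular,
$$\dim\operatorname{Aut}E>\dim Z(G).$$
A connected reductive group with a central maximal torus equals that torus. Hence $\operatorname{Aut}E$ has a cocharacter that does not factor through $Z(G)$. This cocharacter reduces $E$ to a proper standard Levi subgroup $L_J$, say with degree $\delta$.

Apply the semistability inequalities for $E$ to the induced reductions to $P_J$ and to its opposite. Together they show that the slope of $\delta$ is central in $G$, so it equals $\nu$. By Lemma 2.1, $J\supseteq J_0$ and $\delta=[\lambda]$.

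The substack $\mathcal U_{L_J}^{[\lambda]}$ is nonempty, so it is complete by Lemma 3.2. By induction it equals $\mathcal X_{L_J}^{[\lambda],ss}$. In particular, it contains the $L_J$-bundle induced by the bundle $F_0$ of Lemma 4.3. Hence $\mathcal U$ contains the $G$-bundle induced by $F_0$.

It follows that $\mathcal U_{L_{J'}}^{[\lambda]}$ is nonempty for *every* $J'$ with $J_0\subseteq J'\subsetneq I$. Lemma 3.2 and induction give
$$\mathcal U_{L_{J'}}^{[\lambda]}=\mathcal X_{L_{J'}}^{[\lambda],ss}$$
for all these $J'$. By (S2) and Lemma 2.1, every polystable $G$-object of degree $d$ that is not stable is induced from one of these stacks. So it lies in $\mathcal U$.

This proves (B), and (A) for $g\ge1$.

### Genus zero

By Grothendieck's theorem, every $G$-bundle on $\mathbb P^1$ is induced by $\lambda_*\mathcal O(1)$ for a dominant cocharacter $\lambda$. If $\lambda$ is not central, its HN reduction has $H^0(\mathbb P^1,\mathfrak n_E)\neq0$. As in Step 1, its automorphism group is then not reductive.

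By (M1), all closed points of $\mathcal U$ are therefore semistable. Hence $\mathcal U\subseteq\mathrm{Bun}_G^{d,ss}$. The latter stack has at most one point and $\mathcal U$ is nonempty, so they are equal. ∎

## References

[Al] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).

[AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).

[AHH] J. Alper, D. Halpern-Leistner, J. Heinloth, *Existence of moduli spaces for algebraic stacks*, Invent. Math. 234 (2023).

[AB] B. Anchouche, I. Biswas, *Einstein–Hermitian connections on polystable principal bundles over a compact Kähler manifold*, Amer. J. Math. 123 (2001).

[BD] A. Beilinson, V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.

[DP] A. Dey, R. Parthasarathi, *On Harder–Narasimhan reductions for Higgs principal bundles*, Proc. Indian Acad. Sci. Math. Sci. 115 (2005).

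[Fa] G. Faltings, *Stable G-bundles and projective connections*, J. Algebraic Geom. 2 (1993).

[FHWZ24] A. Fernandez Herrero, D. Weißmann, X. Zhang, *Distinguishing algebraic spaces from schemes*, arXiv:2411.07169.

[FHWZ25] The work cited under this label in [Zh, §1].

[FHZ] A. Fernandez Herrero, S. Zhang, *Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic*, preprint (2023).

[Fr] D. Frăţilă, *On the stack of semistable G-bundles over an elliptic curve*, Math. Ann. 365 (2016).

[Gr] B. Graña Otero, *Jordan–Hölder reductions for principal Higgs bundles on curves*, J. Geom. Phys. 60 (2010).

[GN] S. Gurjar, N. Nitsure, *Schematic Harder–Narasimhan stratification for families of principal bundles and Λ-modules*, Proc. Indian Acad. Sci. Math. Sci. 124 (2014).

[HL] D. Halpern-Leistner, *On the structure of instability in moduli theory*, arXiv:1411.0627.

[Ha] J. Hausen, *Complete orbit spaces of affine torus actions*, arXiv preprint (2005).

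[Ho] N. Hoffmann, *On moduli stacks of G-bundles over a curve*, in *Affine Flag Manifolds and Principal Bundles*, Birkhäuser (2010).

[Lu] D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975).

[RR] S. Ramanan, A. Ramanathan, *Some remarks on the instability flag*, Tôhoku Math. J. 36 (1984).

[Ra] A. Ramanathan, *Moduli for principal bundles over algebraic curves I, II*, Proc. Indian Acad. Sci. Math. Sci. 106 (1996).

[Sc] S. Schieder, *The Harder–Narasimhan stratification of the moduli stack of G-bundles via Drinfeld's compactifications*, Selecta Math. 21 (2015).

[WZ] D. Weißmann, X. Zhang, *A stacky approach to identifying the semistable locus of bundles*, arXiv:2302.09245.

[Zh] X. Zhang, *Finiteness of open substacks with proper moduli spaces*, arXiv:2610.16706.
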